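\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newcommand\RR{\mathbb{R}}
\newcommand\LL{\mathcal{L}}
\newcommand\HH{\mathcal{H}}
\newcommand\ii{\textnormal{i}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\eps{\varepsilon}

\title[A short construction of logarithmic 2-solitons]{A short construction of 2-solitons with logarithmic distance for the cubic Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional system
\[
\begin{cases}
\ii\partial_t u_1+\partial_x^2u_1+(|u_1|^2+\omega|u_2|^2)u_1=0\\
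\ii\partial_t u_2+\partial_x^2u_2+(|u_2|^2+\omega|u_1|^2)u_2=0.
\end{cases}
\]
For $0<c\leq1$ and $0<\omega<\frac12c(c+1)$, Martel and Nguy\~{\^e}n obtained solutions made of two solitary waves, with amplitudes in ratio $c$, whose distance grows logarithmically in time.

First, we give a short proof of their two theorems, the cases $c=1$ and $c<1$ being treated together. It uses no refined approximate solution and no topological argument. The remainder is bounded by the conservation laws alone, and the motion is read from one corrected momentum.

Second, the same proof shows that every solution whose components converge to two such solitary waves at rest, with diverging distance, follows the same logarithmic law.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The coupled cubic system}
Throughout the article, $j$ is $1$ or $2$ and $k$ is the other index. For $0<\omega<1$, we are interested in solutions $u=(u_1,u_2):\RR\times\RR\to\mathbb C^2$ of
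\begin{equation}\label{snls}\tag{coupled NLS}
\ii\partial_tu_j+\partial_x^2u_j+\left(|u_j|^2+\omega|u_k|^2\right)u_j=0,\qquad j=1,2.
\end{equation}
The Cauchy problem is globally well-posed in $H^1\times H^1$ (see \cite{Ca}), and a solution always means an element of $\mathcal C(\RR,H^1\times H^1)$. Translations in time and space, and constant phase rotations of each component, map solutions to solutions. With
\[
M(w)=\int|w|^2,\qquad J(w)=\Im\int\bar w\,\partial_xw,
\]
the flow preserves the masses $M(u_1)$ and $M(u_2)$, the momentum $J(u_1)+J(u_2)$ and the energy
\[
E(u)=\sum_j\int\Big(\frac12|\partial_xu_j|^2-\frac14|u_j|^4\Big)-\frac\omega2\int|u_1u_2|^2 .
\]
Let $Q=\sqrt2\sech$ and $Q_\lambda(x)=\lambda Q(\lambda x)$ for $\lambda>0$. Then $Q_\lambda''-\lambda^2Q_\lambda+Q_\lambda^3=0$ and $M(Q_\lambda)=4\lambda$. Either component may carry the solitary wave $e^{\ii\lambda^2t}Q_\lambda$ while the other one vanishes.

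\subsection{Previous results and motivation}
For the integrable cubic Schr\"odinger equation, pairs of solitons at logarithmic distance are given by the double pole solutions (\cite{Olm,ZS}). For non-integrable scalar equations, such strongly interacting solutions were constructed by Martel and Rapha\"el \cite{MR} and by Nguy\~{\^e}n \cite{Ng}. Martel and Nguy\~{\^e}n \cite{MN} then treated \eqref{snls}, and discovered a logarithmic regime for solitons of \emph{different} amplitudes.

To our knowledge, the proof in \cite{MN} is the only one available. It adds a corrector to the sum of the solitons, modulates six parameters, and differentiates in time an energy functional containing localized momenta and further correction terms. A bootstrap is then closed by a shooting argument. The case of equal amplitudes needs another ansatz and another bootstrap, and is sketched there.

A different approach to strong interactions was developed by Jendrej and Lawrie \cite{JL} for wave maps, by Jendrej \cite{J} for unstable gKdV solitons, and by Jendrej, Kowalczyk and Lawrie \cite{JKL} for kinks. In these works, conservation of energy bounds the square of the remainder by the interaction. The resulting critical terms in the equations of motion are removed by a quadratic correction of the momenta, an idea related to \cite{RS}. Our aim is to show that this approach, completed by one linear correction, gives both theorems of \cite{MN} in a few pages.

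\subsection{Main results}
The first two statements are those of \cite{MN}. The constants $\Omega_c>0$ are defined in \eqref{Omega} below.

\begin{theorem}\label{th:1}
Let $0<\omega<1$ and $y(t)=\frac12\log(\Omega_1t)+\frac14\log\log t$. Then \eqref{snls} has a solution such that
\[
\lim_{t\to+\infty}\left\|\begin{pmatrix}u_1(t)\\u_2(t)\end{pmatrix}-\begin{pmatrix}e^{\ii t}Q(\cdot-y(t))\\[2pt] e^{\ii t}Q(\cdot+y(t))\end{pmatrix}\right\|_{H^1\times H^1}=0.
\]
\end{theorem}

\begin{theorem}\label{th:2}
Let $0<c<1$ and $0<\omega<\frac12c(c+1)$. Then \eqref{snls} has a solution such that
\[
\lim_{t\to+\infty}\left\|\begin{pmatrix}u_1(t)\\u_2(t)\end{pmatrix}-\begin{pmatrix}e^{\ii c^2t}Q_c\big(\cdot-\frac1{c(c+1)}\log(\Omega_ct)\big)\\[4pt] e^{\ii t}Q\big(\cdot+\frac1{c+1}\log(\Omega_ct)\big)\end{pmatrix}\right\|_{H^1\times H^1}=0.
\]
\end{theorem}

From now on, we fix
\begin{equation}\label{omega}
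0<c\leq1,\qquad 0<\omega<\tfrac12c(c+1),\qquad c_1=c,\qquad c_2=1 .
\end{equation}
On the way to Theorems~\ref{th:1} and~\ref{th:2}, we obtain the following rigidity property.

\begin{theorem}\label{th:3}
Assume \eqref{omega}. Let $u$ be a solution of \eqref{snls} such that, for some real-valued functions $\theta_j$ and $y_j$, as $t\to+\infty$,
\begin{equation}\label{pure}
\sum_j\big\|u_j(t)-e^{\ii\theta_j(t)}Q_{c_j}(\cdot-y_j(t))\big\|_{H^1}\to0,\qquad y_1(t)-y_2(t)\to+\infty.
\end{equation}
Then, after a space translation and constant phase rotations, $u$ has the asymptotic behavior of Theorem~\ref{th:1} if $c=1$, and that of Theorem~\ref{th:2} if $c<1$.
\end{theorem}

\begin{remark}
It is conjectured in \cite[Remark~2]{MN} that there is no other logarithmic regime. Theorem~\ref{th:3} confirms this under \eqref{omega}, when each component carries one soliton. It does not assert uniqueness of the solution.
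\end{remark}

\begin{remark}
Besides the scheme of \cite{J,JKL}, we borrow from \cite{MN} the function $A$ below, two of the three orthogonality conditions per soliton, and the use of the two masses instead of scaling parameters. Backward integration followed by compactness goes back to \cite{Me,MM}. Limits of pairs released at rest are mentioned in \cite{JKL}. Apart from the Cauchy theory, the only result that we quote is Weinstein's inequality \eqref{W} for one soliton.
\end{remark}

\subsection{Notation and preliminaries}
We write $\la f,g\ra=\Re\int f\bar g$ and $\Lambda f=f+xf'$. Primes are space derivatives and dots are time derivatives. We have
\begin{equation}\label{Q}
Q_\lambda(x)=\frac{\kappa\lambda e^{\lambda x}}{1+e^{2\lambda x}},\qquad Q_\lambda'(x)=-\lambda\tanh(\lambda x)Q_\lambda(x),\qquad\kappa=2\sqrt2 .
\end{equation}
The operator $\LL z=-z''+\lambda^2z-Q_\lambda^2z-2Q_\lambda^2\Re z$ is symmetric for $\la\cdot,\cdot\ra$, and direct computations give
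\begin{equation}\label{rel}
\LL(\Lambda Q_\lambda)=-2\lambda^2Q_\lambda,\qquad\LL(\ii xQ_\lambda)=-2\ii Q_\lambda',\qquad\la Q_\lambda,\Lambda Q_\lambda\ra=-\la Q_\lambda',xQ_\lambda\ra=2\lambda .
\end{equation}
By Weinstein \cite{We85,We86}, for each $\lambda>0$ there is $\mu>0$ such that, for all $z\in H^1$,
\begin{equation}\label{W}
\la\LL z,z\ra\geq\mu\|z\|_{H^1}^2-\frac1\mu\left(\la z,Q_\lambda\ra^2+\la z,xQ_\lambda\ra^2+\la z,\ii\Lambda Q_\lambda\ra^2\right).
\end{equation}

\begin{lemma}\label{le:pos}
Under \eqref{omega}, it holds $\int\big(|z'|^2+c_j^2|z|^2-\omega Q_{c_k}^2|z|^2\big)\gtrsim\|z\|_{H^1}^2$ for all $z\in H^1$.
\end{lemma}
\begin{proof}
Write $\omega=\frac12\rho(\rho+1)$ with $0<\rho<c$. Integrating by parts,
\[
0\leq\int|z'+\rho\lambda\tanh(\lambda x)z|^2=\int\big(|z'|^2+\rho^2\lambda^2|z|^2-\omega Q_\lambda^2|z|^2\big).
\]
Take $\lambda=c_k$. Since $\rho c_k<c_j$, the form in the statement controls $\|z\|_{L^2}^2$. As the potential is bounded, it also controls $\|z'\|_{L^2}^2$.
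\end{proof}

\begin{lemma}\label{le:dec}
Let $\lambda>0$. There is $\delta_0>0$ such that any $w\in H^1$ at distance $d<\delta_0$ from the orbit $\{e^{\ii\theta}Q_\lambda(\cdot-y):\theta,y\in\RR\}$ can be written
\[
w=e^{\ii\theta}(Q_\lambda+\eps)(\cdot-y),\qquad\la\eps,xQ_\lambda\ra=\la\eps,\ii\Lambda Q_\lambda\ra=0,\qquad\|\eps\|_{H^1}\lesssim d.
\]
The pair $(e^{\ii\theta},y)$ is a continuous function of $w$. It is of class $\mathcal C^1$ in time along any curve of such functions in $\mathcal C(I,H^1)\cap\mathcal C^1(I,H^{-1})$.
\end{lemma}
\begin{proof}
With $\eps=e^{-\ii\theta}w(\cdot+y)-Q_\lambda$, the two scalar products are smooth functions of $(y,\theta,w)\in\RR^2\times H^{-1}$. By \eqref{rel}, their Jacobian matrix in $(y,\theta)$ at $(0,0,Q_\lambda)$ is $-2\lambda\,\mathrm{Id}$. The implicit function theorem applies near $Q_\lambda$ and, by invariance, near any point of the orbit. The local solutions agree for small $\delta_0$, because two points of the orbit are close only if their parameters $(e^{\ii\theta},y)$ are close.
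\end{proof}

Last, if $w\in\mathcal C(I,H^1)$ and $G\in\mathcal C(I,L^2)$, then
\begin{equation}\label{dJ}
\ii\partial_tw+w''=G\quad\Longrightarrow\quad\frac d{dt}J(w)=2\la G,w'\ra .
\end{equation}
This is an integration by parts for functions that are smooth in $x$. The general case follows by mollifying in $x$.

\section{Decomposition around two solitons}\label{S:2}

\subsection{Definition of the parameters}
In Sections~\ref{S:2} and~\ref{S:3}, $u$ is a solution such that
\begin{equation}\label{H1}
M(u_j)=4c_j,\qquad J(u_1)+J(u_2)=0,\qquad E(u)\leq E(Q_c,0)+E(0,Q).
\end{equation}
We work on a time interval where Lemma~\ref{le:dec} applies to both components. It provides $\mathcal C^1$ functions $\sigma_j$, $\gamma_j$ such that
\begin{gather}
u_j=e^{\ii(c_j^2t+\gamma_j)}(R_j+\eps_j),\qquad R_j=Q_{c_j}(\cdot-\sigma_j),\label{dec}\\
\la\eps_j,(x-\sigma_j)R_j\ra=\la\eps_j,\ii\Lambda_jR_j\ra=0,\qquad\Lambda_jR_j=R_j+(x-\sigma_j)R_j'.\label{ortho}
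\end{gather}
There is no velocity parameter: the velocities are contained in $\eps_1$ and $\eps_2$. We assume that on this interval
\begin{equation}\label{H2}
N:=\|\eps_1\|_{H^1}+\|\eps_2\|_{H^1}\leq\delta,\qquad\sigma:=\sigma_1-\sigma_2\geq\sigma_0 .
\end{equation}
The constant $\delta<\min(\delta_0,1)$ is fixed in Lemma~\ref{le:energy}, and $\sigma_0\geq1$ will be increased finitely many times. These constants, and all implicit ones, depend only on $c$ and $\omega$. The symbol $o(1)$ stands for a quantity bounded by a function of $\sigma$, depending only on $c$ and $\omega$, which tends to $0$ as $\sigma\to+\infty$. We write $o(X)$ for $o(1)X$.

Set
\[
n_j=|u_j|^2-R_j^2=2R_j\Re\eps_j+|\eps_j|^2 .
\]
By \eqref{H1}, $\int n_j=0$, so that
\begin{equation}\label{mass}
|\la\eps_j,R_j\ra|\leq N^2 .
\end{equation}
Inserting \eqref{dec} in the system, we find
\begin{equation}\label{eq:eps}
\ii\partial_t\eps_j=-\eps_j''+(c_j^2-R_j^2)\eps_j+\ii\dot\sigma_jR_j'+\big(\dot\gamma_j-n_j-\omega|u_k|^2\big)(R_j+\eps_j).
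\end{equation}
The linear operators acting on $\eps_j$ near $\sigma_j$ and near $\sigma_k$ are, respectively,
\[
\LL_jz=-z''+c_j^2z-R_j^2z-2R_j^2\Re z,\qquad\HH_jz=-z''+c_j^2z-\omega R_k^2z .
\]
To separate these two regions, fix a smooth function $\Theta:\RR\to[0,\frac\pi2]$, equal to $0$ on $(-\infty,\frac13]$ and to $\frac\pi2$ on $[\frac23,+\infty)$, and let
\[
\psi_1=\sin\Theta\Big(\frac{x-\sigma_2}\sigma\Big),\qquad\psi_2=\cos\Theta\Big(\frac{x-\sigma_2}\sigma\Big),\qquad z_j=\psi_k\eps_j .
\]
Thus $z_j$ is the part of $\eps_j$ on the side of the \emph{other} soliton. We have $\psi_1^2+\psi_2^2=1$ and
\begin{equation}\label{psi}
|\psi_j'|+|\psi_j''|\lesssim\sigma^{-1},\qquad|\partial_t\psi_j|\lesssim|\dot\sigma_1|+|\dot\sigma_2| .
\end{equation}
Since $1-\psi_j$ and $\psi_k$ vanish for $|x-\sigma_j|\leq\sigma/3$, we also have
\begin{equation}\label{tail}
(1-\psi_j+\psi_k)(1+|x-\sigma_j|)R_j=o(1)\quad\mbox{in }L^2\cap L^\infty .
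\end{equation}

\subsection{Interaction terms}
The two cases $c<1$ and $c=1$ differ only through the following definitions:
\[
\begin{array}{llll}
q=e^{-c\sigma},\quad&f=\kappa c\,\omega e^{cx}Q^2,\quad&a=8c^3\omega\int e^{2cx}Q^2\quad&\mbox{if }c<1,\\[4pt]
q=\sqrt\sigma\,e^{-\sigma},&f=0,&a=64\,\omega&\mbox{if }c=1.
\end{array}
\]
In both cases, $dq/d\sigma=-(c+o(1))q$. By Lemma~\ref{le:pos} and the Lax--Milgram theorem, there is a real-valued $A\in H^2$ such that
\[
-A''+c^2A-\omega Q^2A=f,\qquad\la f,A\ra\geq0 .
\]
We define
\begin{equation}\label{Omega}
\Omega_c=\big[(1+c)\big(a+c\la f,A\ra\big)\big]^{\frac12}>0 .
\end{equation}
These are the constants of \cite{MN}; in particular, $\Omega_1=8\sqrt{2\omega}$. Let $\tilde f=f(\cdot-\sigma_2)$ and $\tilde A=A(\cdot-\sigma_2)$, so that $\HH_1\tilde A=\tilde f$.

\begin{lemma}\label{le:int}
The following estimates hold:
\begin{gather}
\|R_1R_2\|_{L^2}+\|R_1R_2\|_{L^\infty}\lesssim q,\qquad\omega\int R_1R_1'R_2^2=aq^2+o(q^2),\label{int1}\\
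\|\omega R_2^2R_1-q\tilde f\|_{L^2}+\|\omega R_2^2R_1'-cq\tilde f\|_{L^2}+\|R_1^2R_2'\|_{L^2}=o(q).\label{int2}
\end{gather}
\end{lemma}
\begin{proof}
We may take $\sigma_2=0$. Let $c<1$. By \eqref{Q}, as $\sigma\to+\infty$, we have pointwise
\[
R_1\to0,\qquad q^{-1}R_1\to\kappa ce^{cx},\qquad q^{-1}R_1'\to\kappa c^2e^{cx},
\]
and the last two functions are bounded by $\kappa ce^{cx}$. Since $e^{cx}Q\in L^2\cap L^\infty$, all the claims follow by dominated convergence.

Let $c=1$. In the variable $s=x/\sigma$, \eqref{Q} gives
\[
e^\sigma R_1R_2=\frac8{(1+e^{2\sigma(s-1)})(1+e^{-2\sigma s})}\leq8e^{-2\dist(s,[0,1])} .
\]
For $0<s<1$, this function tends to $8$ and $R_1'/R_1$ tends to $1$. For $s\notin[0,1]$, it tends to $0$. Dominated convergence yields \eqref{int1}. The terms in \eqref{int2} are bounded by $C\|R_1R_2\|_{L^\infty}\lesssim e^{-\sigma}=o(q)$.
\end{proof}

\subsection{Formal discussion}
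This paragraph is only a guide to the next section. The energy will give $N\lesssim q$. This is sharp, and the force $\frac d{dt}J(u_1)$, of size $q^2$, then contains terms in $\eps_1,\eps_2$ of the same size. However, near $\sigma_k$, the function $\eps_j$ solves at leading order a forced linear equation. The momentum identity for this equation shows that the quadratic terms in the force are time derivatives of quantities of size $q^2$. Testing the same equation against $\tilde A$ shows that the remaining linear term is an explicit multiple of $q^2$, up to another such derivative. Since the momentum has size $q$, these corrections do not affect the motion.

\section{Reduction to a differential system}\label{S:3}

We assume \eqref{H1} and \eqref{H2} in the whole section.

\subsection{Energy estimate}

\begin{lemma}\label{le:energy}
For $\delta$ small enough and $\sigma_0$ large enough, $N\lesssim q$ and $N\leq\delta/2$.
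\end{lemma}
\begin{proof}
Let $S_j(w)=\int\big(|w'|^2+c_j^2|w|^2-\frac12|w|^4\big)$. The conditions on the masses and the energy in \eqref{H1} imply
\[
\sum_j\big[S_j(R_j+\eps_j)-S_j(R_j)\big]\leq\omega\int|R_1R_2+R_2\eps_1+R_1\eps_2+\eps_1\eps_2|^2 .
\]
We expand both sides. Since $R_j$ is a critical point of $S_j$, and by \eqref{int1},
\begin{equation}\label{upper}
\sum_jB_j\leq C(q^2+qN+N^3),\qquad\mbox{where}\quad B_j=\la\LL_j\eps_j,\eps_j\ra-\omega\int R_k^2|\eps_j|^2 .
\end{equation}
The usual localization identity
\[
|(\psi_1\eps_j)'|^2+|(\psi_2\eps_j)'|^2=|\eps_j'|^2+\big((\psi_1')^2+(\psi_2')^2\big)|\eps_j|^2,
\]
together with \eqref{psi} and \eqref{tail}, gives
\[
B_j=\la\LL_j(\psi_j\eps_j),\psi_j\eps_j\ra+\la\HH_jz_j,z_j\ra+o(N^2).
\]
We apply \eqref{W}, translated by $\sigma_j$, to the first term. By \eqref{ortho}, \eqref{mass} and \eqref{tail}, the three scalar products involved are $O(N^2)+o(N)$. We apply Lemma~\ref{le:pos} to the second term. As $\|\psi_j\eps_j\|_{H^1}^2+\|z_j\|_{H^1}^2\geq\|\eps_j\|_{H^1}^2$, we deduce from \eqref{upper} that
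\[
N^2\lesssim q^2+qN+N^3+o(N^2).
\]
This proves $N\lesssim q$ for small $\delta$ and large $\sigma_0$. We now fix $\delta$, and increase $\sigma_0$ to get $N\leq\delta/2$.
\end{proof}

In particular, $\|\eps_j\|_{L^\infty}+\|n_j\|_{L^\infty}+|J(u_j)|\lesssim q$.

\subsection{Modulation equations}

\begin{lemma}\label{le:mod}
It holds $|\dot\gamma_j|+|2c_j\dot\sigma_j-J(u_j)|\lesssim q^{3/2}$. In particular, $|\dot\sigma_j|\lesssim q$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:eps} has the form
\[
\ii\partial_t\eps_j=\LL_j\eps_j+\ii\dot\sigma_jR_j'+\dot\gamma_j(R_j+\eps_j)+h_j,\qquad|h_j|\lesssim|\eps_1|^2+|\eps_2|^2+R_k^2(R_j+|\eps_j|).
\]
Let $Z$ be $\Lambda_jR_j$ or $\ii(x-\sigma_j)R_j$. Since $|Z|^2\lesssim R_j$, we have $\|R_kZ\|_{L^2}^2\lesssim\|R_1R_2\|_{L^2}\lesssim q$, and thus
\[
|\la h_j,Z\ra|\lesssim q^2+\|R_kZ\|_{L^2}\|R_k(R_j+|\eps_j|)\|_{L^2}\lesssim q^{3/2}.
\]
By \eqref{ortho}, $\la\ii\eps_j,Z\ra=0$. Differentiating this relation in time, we obtain
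\[
\la\eps_j,\LL_jZ\ra+\dot\sigma_j\la\ii R_j',Z\ra+\dot\gamma_j\la R_j,Z\ra=O\big(q^{3/2}+q|\dot\sigma_j|+q|\dot\gamma_j|\big).
\]
By \eqref{rel}, for the two choices of $Z$, the left-hand side is respectively
\[
-2c_j^2\la\eps_j,R_j\ra+2c_j\dot\gamma_j\qquad\mbox{and}\qquad-2\la\eps_j,\ii R_j'\ra-2c_j\dot\sigma_j .
\]
Now, $\la\eps_j,R_j\ra=O(q^2)$ by \eqref{mass}, and $-2\la\eps_j,\ii R_j'\ra=J(u_j)-J(\eps_j)=J(u_j)+O(q^2)$. For large $\sigma_0$, we first get $|\dot\sigma_j|+|\dot\gamma_j|\lesssim q$, and then the result.
\end{proof}

\subsection{The corrected momentum}
The key quantity is
\[
p=\frac{1+c}{2\Omega_c}\Big[J(u_1)-J(z_1)+J(z_2)+2cq\la\ii z_1,\tilde A\ra\Big].
\]

\begin{proposition}\label{pr:ode}
The function $p$ is of class $\mathcal C^1$, $|p|\lesssim q$, and
\begin{equation}\label{ode}
\dot q=-\Omega_c\,pq+o(q^2),\qquad\dot p=-\Omega_c\,q^2+o(q^2).
\end{equation}
\end{proposition}
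\begin{proof}
The last three terms in the bracket are $O(q^2)$. Hence $|p|\lesssim q$ and, by Lemma~\ref{le:mod} and $J(u_2)=-J(u_1)$,
\[
c\dot\sigma=\frac{1+c}2J(u_1)+O(q^{3/2})=\Omega_cp+O(q^{3/2}).
\]
This is the equation of $q$. We turn to the equation of $p$, and set $I_j=\omega\int(R_k^2)'n_j$.

\smallskip
\noindent\textbf{step 1.} Momentum of the first component. By \eqref{dJ},
\[
\frac d{dt}J(u_1)=-\omega\int|u_2|^2\big(|u_1|^2\big)'=-\omega\int(R_2^2+n_2)(R_1^2+n_1)'.
\]
We have $\int|n_2n_1'|\lesssim q^3$, because
\[
|n_2n_1'|\lesssim(R_1+|\eps_1|)(R_2+|\eps_2|)\,|\eps_2|\,(|\eps_1|+|\eps_1'|)\lesssim q\,|\eps_2|\,(|\eps_1|+|\eps_1'|).
\]
Therefore, by \eqref{int1} and an integration by parts,
\begin{equation}\label{s1}
\frac d{dt}J(u_1)=-2aq^2+I_1-I_2+o(q^2).
\end{equation}

\noindent\textbf{step 2.} Equation of $z_j$. We claim that
\begin{equation}\label{eq:z}
\ii\partial_tz_j=\HH_jz_j-\omega R_k^2R_j+e_j,\qquad\|e_j\|_{L^2}=o(q),
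\end{equation}
with $e_j$ continuous in time with values in $L^2$. Indeed, \eqref{eq:eps} reads $\ii\partial_t\eps_j=\HH_j\eps_j-\omega R_k^2R_j+g_j$, where
\[
g_j=-R_j^2\eps_j+\ii\dot\sigma_jR_j'+(\dot\gamma_j-n_j-\omega n_k)(R_j+\eps_j),\qquad|g_j|\lesssim q(R_j+|\eps_j|).
\]
Multiplying by $\psi_k$, we find
\[
e_j=\psi_kg_j+\omega(1-\psi_k)R_k^2R_j+2\psi_k'\eps_j'+(\psi_k''+\ii\partial_t\psi_k)\eps_j .
\]
The first two terms are $o(q)$ in $L^2$ by \eqref{tail} and \eqref{int1}. The others are $o(q)$ by \eqref{psi} and Lemmas~\ref{le:energy} and~\ref{le:mod}.

\smallskip
\noindent\textbf{step 3.} Quadratic corrections. Applying \eqref{dJ} to \eqref{eq:z} and integrating by parts,
\begin{align*}
\frac d{dt}J(z_j)&=-2\omega\la R_k^2(R_j+z_j),z_j'\ra+o(q^2)\\
&=\omega\int(R_k^2)'\big(2R_j\Re z_j+|z_j|^2\big)+2\omega\la R_k^2R_j',z_j\ra+o(q^2).
\end{align*}
The first term of the last line differs from $I_j$ by at most
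\[
C\|(1-\psi_k)R_k\|_{L^\infty}\big(\|R_1R_2\|_{L^2}N+N^2\big)=o(q^2).
\]
Using \eqref{int2} for the second term, we obtain
\begin{equation}\label{s3}
\frac d{dt}J(z_1)=I_1+2cq\la\tilde f,z_1\ra+o(q^2),\qquad\frac d{dt}J(z_2)=I_2+o(q^2).
\end{equation}

\noindent\textbf{step 4.} Linear correction and conclusion. We test \eqref{eq:z} for $j=1$ against $\tilde A$. From $\HH_1\tilde A=\tilde f$, \eqref{int2} and $|\dot\sigma_2|\lesssim q$, it follows that
\[
\frac d{dt}\la\ii z_1,\tilde A\ra=\la\tilde f,z_1\ra-q\la f,A\ra+o(q).
\]
Since $|\dot q|\lesssim q^2$, this gives
\begin{equation}\label{s4}
\frac d{dt}\Big[2cq\la\ii z_1,\tilde A\ra\Big]=2cq\la\tilde f,z_1\ra-2c\la f,A\ra q^2+o(q^2).
\end{equation}
When we combine \eqref{s1}, \eqref{s3} and \eqref{s4}, the terms $I_1$, $I_2$ and $\la\tilde f,z_1\ra$ cancel. We are left with
\[
\dot p=-\frac{1+c}{\Omega_c}\big(a+c\la f,A\ra\big)q^2+o(q^2)=-\Omega_cq^2+o(q^2).\qedhere
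\]
\end{proof}

Let $r=p+q$. By \eqref{ode}, $\dot r=-\Omega_cqr+o(q^2)$. We increase $\sigma_0$ for the last time, so that
\begin{equation}\label{sign}
\dot p<0,\qquad\mbox{and if $p\geq0$, then}\quad q\leq r\lesssim q\quad\mbox{and}\quad\dot r\leq-\tfrac12\Omega_c\,qr .
\end{equation}

\section{Proof of the theorems}

\subsection{Proof of Theorem~\ref{th:3}}
Letting $t\to+\infty$ in the conservation laws, we see that \eqref{pure} implies \eqref{H1}. For large $t$, Lemma~\ref{le:dec} applies, with $N\to0$ and $\sigma_j-y_j\to0$. Thus \eqref{H2} holds for large $t$, and $q\to0$, $p\to0$. Since $p$ is decreasing, it is positive. By \eqref{sign} and \eqref{ode},
\[
\frac d{dt}r^2\leq-\Omega_cq^3,\qquad\frac d{dt}(p^2-q^2)=o(q^3).
\]
Integrating both relations on $[t,+\infty)$, we obtain $(p^2-q^2)/r^2\to0$, and so $p/q\to1$. It follows that
\[
\frac d{dt}\frac1q=\Omega_c\frac pq+o(1)\to\Omega_c,\qquad\mbox{and hence}\qquad\Omega_c\,t\,q(t)\to1 .
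\]
For $c<1$, this means that $\sigma-\frac1c\log(\Omega_ct)\to0$. For $c=1$, it means that $\sigma-\frac12\log\sigma-\log(\Omega_1t)\to0$. In that case $\sigma/\log t\to1$, and therefore $\sigma-\log(\Omega_1t)-\frac12\log\log t\to0$.

By Lemma~\ref{le:mod} and $J(u_1)+J(u_2)=0$,
\[
|\dot\gamma_1|+|\dot\gamma_2|+|c\dot\sigma_1+\dot\sigma_2|\lesssim q^{3/2}\lesssim t^{-3/2}.
\]
Thus $\gamma_1$, $\gamma_2$ and $c\sigma_1+\sigma_2$ have finite limits. After phase rotations and a space translation, these limits are zero, so that
\[
\sigma_1-\frac\sigma{c+1}\to0,\qquad\sigma_2+\frac{c\,\sigma}{c+1}\to0 .
\]
Since $N\to0$, the theorem follows from \eqref{dec}.\qed

\medskip
To prove Theorems~\ref{th:1} and~\ref{th:2}, it only remains to find one solution satisfying \eqref{pure}.

\subsection{Uniform estimates}
For an integer $m>\sigma_0$, let $u^m$ be the solution with data
\[
u^m(0)=\big(Q_c(\cdot-\tfrac m2),\,Q(\cdot+\tfrac m2)\big).
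\]
It satisfies \eqref{H1}, because the data are real and the coupling term in the energy is negative. At $t=0$, we have $N=0$, $p=0$ and $\sigma=m$. Let $T_m>0$ be the supremum of the times $T$ such that the decomposition is defined and satisfies \eqref{H2} on $[-T,0]$.

By \eqref{sign}, on $(-T_m,0]$ we have $p\geq0$, and then $\frac d{dt}\frac1r\geq\nu$ for a constant $\nu>0$ independent of $m$. Since $\frac1r$ is positive, $T_m$ is finite and
\[
q(t)\leq r(t)\leq\frac1{\nu(t+T_m)}\qquad\mbox{for }-T_m<t\leq0 .
\]
As $N\leq\delta/2$ by Lemma~\ref{le:energy}, the decomposition extends beyond $-T_m$, and maximality forces $\sigma(-T_m)=\sigma_0$. Since $|\dot\sigma|\lesssim1$, it follows that $T_m\gtrsim m-\sigma_0\to+\infty$.

We now translate $u^m$ in time, so that $[-T_m,0]$ becomes $[0,T_m]$. We also translate it in space and rotate its phases, so that its parameters satisfy $\gamma_j^m(0)=0$ and $\sigma_1^m(0)=-\sigma_2^m(0)=\sigma_0/2$. Keeping the same notation, we have for $0<t\leq T_m$
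\begin{equation}\label{unif}
\sum_j\big\|u_j^m(t)-e^{\ii(c_j^2t+\gamma_j^m(t))}Q_{c_j}(\cdot-\sigma_j^m(t))\big\|_{H^1}\lesssim q(\sigma^m(t))\leq\frac1{\nu t},\qquad\sigma^m(t)\geq\sigma_0 .
\end{equation}

\subsection{End of the proof of Theorems~\ref{th:1} and~\ref{th:2}}
On $[0,T_m]$, the parameters $\sigma_j^m$, $\gamma_j^m$ are uniformly Lipschitz by Lemma~\ref{le:mod}. Moreover, $u_j^m$ is uniformly bounded in $H^1$ and $\partial_tu_j^m$ is uniformly bounded in $H^{-1}$. By the theorems of Ascoli and Rellich, along a subsequence and locally uniformly for $t\geq0$, the parameters converge to some functions $\sigma_j$, $\gamma_j$, and $u_j^m(t)$ converges in $L^2_{\rm loc}$ to some $u_j(t)$. In particular, $u_j^m(t)\rightharpoonup u_j(t)$ in $H^1$ for every $t\geq0$.

Since $H^1\subset L^\infty$, we can pass to the limit in the cubic terms. Thus $u\in L^\infty([0,+\infty),H^1\times H^1)$ solves \eqref{snls} in the sense of distributions. As $H^1$ is an algebra, the Duhamel formula shows that $u$ is continuous in $H^1\times H^1$, and it extends to a solution on $\RR$.

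By weak lower semicontinuity of the norm, \eqref{unif} holds for $u$ and the limit parameters, for all $t>0$. In particular, $\sigma_1(t)-\sigma_2(t)\to+\infty$ and $u$ satisfies \eqref{pure}. Theorem~\ref{th:3} now gives Theorem~\ref{th:1} for $c=1$, and Theorem~\ref{th:2} for $c<1$.\qed

\section{Discussion}
Three features account for the brevity of the proof. First, the remainder is never shown to be smaller than $q$. The function $A$, which is part of the approximate solution in \cite{MN}, is here only a test function, and no information on its decay is needed. Second, each component carries a single soliton, so that the exact momentum $J(u_1)$ can be used. Its corrections involve $\eps_j$ only near the other soliton, where the equation is the linear one \eqref{eq:z}. Third, the time origin is chosen after the backward integration, which replaces the shooting argument.

We have not kept track of rates in the $o(1)$ terms. The proof in \cite{MN} gives more on this point than its statements, namely a power rate of convergence for $c<1$.

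As in \cite{MN}, the condition $\omega<\frac12c(c+1)$ serves to make the operators $\HH_j$ positive. We obtain nothing in the range $\frac12c(c+1)\leq\omega<1$.

\end{document}
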